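\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Multiphoton entangled states from a single silicon nanowire with optimal rate scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{A silicon nanowire in a Sagnac loop has produced two Bell pairs at once with a fidelity of $0.78$ \cite{Zhang}. Extending such a source to $N$ photons meets two obstacles. Loss reduces the rate exponentially, and surplus pairs force the pump to be weakened as $N$ grows. At fixed fidelity, the standard route to Greenberger--Horne--Zeilinger (GHZ) states therefore has a rate of at most $(C/N)^N$. Here we prove that the second obstacle can be removed with passive optics and lossy click detectors. Interference with weak laser light at heralding detectors cancels the unwanted emission orders of one nanowire. For any transmission $\eta$ and any $\kappa>0$, large GHZ states are obtained with exponentially small infidelity and with probability at least $(c_\kappa\eta^{1+\kappa})^N$ per pulse. No source of any kind can exceed order $\eta^N$. The method extends to all permutation-symmetric states, and a modular version needs only inverse-polynomial precision. The results are theoretical and concern scaling; they do not improve on measured four-photon rates.}

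Integrated sources first reached four photons by emitting pairs into several frequency channels, in a microring \cite{Reimer} and then in the nanowire of Zhang \emph{et al.} \cite{Zhang}. Those states are products of Bell pairs. Genuine multipartite entanglement is usually obtained by fusing pairs on polarization beam splitters (PBSs) \cite{Pan}, or equivalently by path identity \cite{Krenn}. Fusion has reached twelve photons in bulk optics \cite{Zhong} and has been implemented in silicon \cite{Llewellyn}. The best integrated four-photon result known to us has a fidelity of $0.943$ at $27$~Hz, which drops to $0.860$ at $134$~Hz \cite{Chen}.

This conflict between rate and fidelity can be eased with a quantum memory and feed-forward \cite{Meyer}. Without them, Ruiz-Gonzalez, Krenn and Gu have improved few-photon experiments by numerically optimizing the interference of higher emission orders \cite{Ruiz}. Loss in Gaussian heralding circuits has also been analysed and mitigated \cite{Cao,Randles,Kuchar}. We know of no earlier passive parametric scheme shown to keep a fixed GHZ fidelity, under fixed loss, at a rate that is only exponentially small in $N$.

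We construct such a scheme below. Its elementary operation is displaced photon subtraction, which Fiur\'a\v{s}ek, Garc\'ia-Patr\'on and Cerf used to engineer single-mode states, also with inefficient detectors \cite{FGC}. Our contribution is to turn it into a filter on the number of \emph{emitted} pairs, and to bound rate and fidelity to all emission orders without assuming weak taps.

The source is the nanowire loop of Ref.~\cite{Zhang}, pumped at two frequencies so that the photons are degenerate, as demonstrated in Ref.~\cite{Feng}. We model it by one squeezed mode per polarization, $a$ for $H$ and $b$ for $V$:
\begin{equation}\label{source}
|S\rangle=\sqrt{1-\lambda^2}\;e^{\lambda(a^{\dagger2}+b^{\dagger2})/2}|0\rangle
=\sqrt{1-\lambda^2}\sum_{j,j'\ge0}\lambda^{j+j'}\sqrt{\beta_j\beta_{j'}}\,|2j,2j'\rangle ,
\qquad \beta_j=4^{-j}\binom{2j}{j}.
\end{equation}
Every path has transmission $0<\eta<1$, including detection; in Ref.~\cite{Zhang}, $\eta\approx0.03$. The detectors do not resolve photon number.

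The target is a state of $N=2n$ photons, one in each of $N$ output ports. Let $P$ be the probability per pulse that all heralds click and every output contains at least one surviving photon. The yield $Y$ is the probability that all heralds click and the surviving light is found in the target state. The fidelity is $F=Y/P$. Events with extra photons in an output thus count as errors, and no background is subtracted.

Two bounds, both derived in Methods, set the scale. Suppose that $F\ge1-\epsilon$ with $\epsilon<1/4$. For single-mode pair sources with any choice of gains,
\begin{equation}\label{old}
Y_{\rm Bell\ pairs}\le\left[\frac{40\,\epsilon}{(1-\eta)^2N}\right]^{N/2},
\qquad
Y_{\rm fusion}\le4\left[\frac{4\sqrt\epsilon}{(1-\eta)N}\right]^{N}.
\end{equation}
The first inequality applies to the $n$ Bell pairs proposed in Ref.~\cite{Zhang}. The second applies to the GHZ state $(|H\rangle^{\otimes N}+|V\rangle^{\otimes N})/\sqrt2$ made as in Refs.~\cite{Pan,Krenn,Zhong,Llewellyn,Chen}. Both hold even with number-resolving detectors of the same efficiency. Loss alone imposes a much weaker limit: any GHZ source followed by transmission $\eta$ obeys
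\begin{equation}\label{limit}
Y\le\frac{\eta^N}{1-4\epsilon}.
\end{equation}

To close the gap, we send the light from the loop into a balanced, polarization-independent splitter with $L=N+2d$ ports. Of these, $N$ are outputs. Each remaining port is divided by a PBS, and each of the resulting $K=4d$ modes is displaced by a weak phase-locked laser field and sent to a heralding detector. Loss that precedes a displacement can be moved behind it by rescaling the laser field.

Consider first two $H$ heralds with opposite displacements. Their joint click applies $(a-\alpha)(a+\alpha)$ to the source, up to a constant. If $\hat\jmath=a^\dagger a/2$ counts the $H$ pairs, then $a^2|S\rangle=\lambda(2\hat\jmath+1)|S\rangle$. With $\alpha^2=\lambda(2r+1)$ we get
\begin{equation}
(a^2-\alpha^2)|S\rangle=2\lambda(\hat\jmath-r)|S\rangle .
\end{equation}
The amplitude for leaving $r$ pairs behind vanishes. These pairs are counted before loss, so loss cannot undo the cancellation. More generally, $2d$ heralds per polarization multiply the terms of Eq.~(\ref{source}) by $q(j)q(j')$, where $q$ is any degree-$d$ polynomial with non-negative real roots.

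For a GHZ state we want to keep only $(j,j')=(n,0)$ and $(0,n)$ among the terms with at least $N$ photons. Take integers $m\ge1$ and $n\ge5m$, and set
\begin{equation}\label{par}
\Lambda=\frac{e(n+m)}{m}>16,\qquad \lambda=\Lambda^{-5},\qquad
\ell=\left\lceil\tfrac32\sqrt{m(n-m)}\,\ln\Lambda\right\rceil .
\end{equation}
With $T_\ell$ the Chebyshev polynomial, choose
\begin{equation}\label{filter}
q(j)\propto T_\ell\!\left(\frac{2j-n}{n-2m}\right)\prod_{i=1}^m(j-i)(j-n+i)(j-n-i),\qquad d=\ell+3m .
\end{equation}
Combining a few exact zeros with a Chebyshev factor is a known way to approximate the Boolean OR function at low degree (see Refs.~\cite{KLS,BCWZ}). Here it keeps the number of heralds small.

\emph{Result 1. This setup uses $K\le9\sqrt{mn}\,\ln\Lambda$ heralds and, for every $\eta$, prepares the $N$-photon GHZ state with}
\begin{equation}\label{main}
1-F\le8\Lambda^{-m},\qquad Y\ge\left(\frac{\eta\lambda}{30}\right)^{N+K}.
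\end{equation}

Given $\kappa>0$, take $m=\lfloor n/B\rfloor$ with a sufficiently large constant $B$. Then $K\le\kappa N$ for all $n\ge B$, and $\Lambda$ stays bounded, so the pump need not be weakened as $N$ grows. Hence there is a constant $c_\kappa>0$, independent of $N$ and $\eta$, such that
\begin{equation}\label{scaling}
Y\ge(c_\kappa\eta^{1+\kappa})^N,\qquad 1-F\le8e^{-c_\kappa N}.
\end{equation}
At fixed fidelity and loss, this exceeds fusion by a factor of at least $N^{N(1-o(1))}$. For large $N$ the GHZ state is even brighter than the unfused Bell pairs of Ref.~\cite{Zhang}. Comparison with Eq.~(\ref{limit}) shows that the best possible yield is $e^{-\Theta(N)}$, and that our power of $\eta$ is optimal up to the arbitrarily small $\kappa$.

Other targets, including W and Dicke states, require $N$ more ports, each with a polarizer and an undisplaced herald. The filter now isolates $|N,N\rangle$, and the polarizers select the target by projection, as in Refs.~\cite{Kok,Wieczorek}.

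\emph{Result 2. Let $N$ be even, $m\ge N$ and $\lambda\le1/256$. Every permutation-symmetric pure state of $N$ polarization qubits can be prepared with $K=3N+4m$ heralds and}
\begin{equation}\label{sym}
1-F\le8(129\lambda)^{2m+2},\qquad Y\ge\left(\frac{\eta\lambda}{30}\right)^{4N+4m}.
\end{equation}

The choice $m=N$, $\lambda=1/256$ again gives an exponential yield with exponentially small infidelity. We may instead fix $N$ and $m$ and lower $\lambda$ until the infidelity bound equals $\epsilon$. The yield is then at least a constant times $\epsilon^{2+2(N-1)/(m+1)}$, whereas Eq.~(\ref{old}) scales as $\epsilon^{N/2}$. For every even $N\ge6$, the filtered source therefore beats fusion once the required fidelity is high enough.

A filter of high degree relies on delicate cancellations. This can be avoided by preparing $M$ small GHZ states by Result 1 and fusing them along a chain of $M-1$ PBSs. The blocks can come from separate nanowires, or from successive pulses of one nanowire routed on a fixed schedule.

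\emph{Result 3. Fix $\eta$ and $n/m$. There are constants $c,C>0$ such that, if $\mathcal N=MN$ and $N\ge C\ln\mathcal N$, the chain prepares the $\mathcal N$-photon GHZ state with $F\ge1-1/\mathcal N$ and $Y\ge c^{\mathcal N}$. This remains true if the unnormalized heralded state of each block, after loss, is independently changed by up to $e^{-CN}$ in trace norm.}

For blocks of logarithmic size, the tolerance is an inverse power of $\mathcal N$. It covers, for example, errors in the input state and dark counts at the heralds. A dark-count probability $p$ changes a block by at most $Kp$.

The constants in these results are far from optimized. As proved, the bounds overtake Eq.~(\ref{old}) only at photon numbers or fidelities far beyond present experiments. The nanowire must also be close to single-mode and matched to the displacement fields. Raman noise and two-photon absorption are covered only within the tolerance of Result 3. We do not know whether exponential scaling is possible without heralds.

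In conclusion, surplus pairs do not force a super-exponential cost on parametric multiphoton sources. One nanowire, a passive splitter and displaced click detectors suffice in principle for GHZ states of any size, with fidelity approaching one and with a rate that falls only exponentially, as loss alone requires.

\section*{Methods}

\noindent{\bf Pair-number filter.}
Let $q(j)=\prod_{i=1}^d(j-r_i)$ with all $r_i\ge0$. Comparing Fock coefficients in Eq.~(\ref{source}) gives
\[
(a^2/2\lambda)^k|S\rangle=(\hat\jmath+\tfrac12)_k|S\rangle,\qquad (x)_k=x(x+1)\cdots(x+k-1).
\]
Define monic polynomials by $g_0=1$ and, with $s_i=r_i+\frac12$,
\[
g_i(u)=(u-s_i)g_{i-1}(u)-ug_{i-1}'(u)=-e^uu^{1-s_i}\frac{d}{du}\left[u^{s_i}e^{-u}g_{i-1}(u)\right].
\]
This step sends $u^k$ to $u^{k+1}-(s_i+k)u^k$. Under the linear map $u^k\mapsto(j+\frac12)_k$ it becomes multiplication by $j-r_i$. Thus $g_d(a^2/2\lambda)|S\rangle=q(\hat\jmath)|S\rangle$.

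The function in square brackets vanishes at $0$, at infinity and at the roots of $g_{i-1}$. By Rolle's theorem and induction, $g_d$ has $d$ distinct positive roots $u_1,\dots,u_d$. Step $i$ raises the sum of the roots by $s_i+i-1$, so $\sum u_i=\sum r_i+d^2/2$.

For each polarization we use the $2d$ displacements $\pm\sqrt{2\lambda u_i/L}$. The annihilator of a splitter port acts on the source as $a/\sqrt L$ or $b/\sqrt L$, because the other splitter inputs are empty. The product of the $4d$ displaced annihilators therefore acts on $|S\rangle$ as $(2\lambda/L)^{2d}q(\hat\jmath)q(\hat\jmath')$, where $\hat\jmath'=b^\dagger b/2$.

In both of our designs the mean of the $r_i$ is at most $(N+d)/2$, and $L\ge N+2d$. Hence $\sum u_i\le dL/2$, and the displacements $\alpha_i$ satisfy
\begin{equation}\label{energy}
\sum_i|\alpha_i|^2=\frac{8\lambda}{L}\sum_iu_i\le4\lambda d .
\end{equation}

\noindent{\bf Lossy click detection.}
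We allow $J$ further ports with polarizer heralds, so that $L=N+2d+J$ and $K=4d+J$. They apply $L^{-J/2}D$, where $D=\prod_{i=1}^J(\xi_ia+\zeta_ib)$ and $|\xi_i|^2+|\zeta_i|^2=1$. For a string $x\in\{H,V\}^N$ with $k$ letters $H$, define
\begin{equation}\label{phi}
|\phi_x\rangle=L^{-(N+J)/2}(2\lambda/L)^{2d}\,a^kb^{N-k}D\,q(\hat\jmath)q(\hat\jmath')|S\rangle .
\end{equation}
Let the normalized target be $|\chi\rangle=\sum_x\chi_x|x\rangle$. Suppose that
\[
|\phi_x\rangle=\gamma\chi_x|0\rangle+|e_x\rangle,\qquad \sum_x\|e_x\|^2=\delta|\gamma|^2,\qquad \delta':=\delta e^{2\lambda d}\le\tfrac14 .
\]
We claim that
\begin{equation}\label{lemma}
Y\ge\tfrac14e^{-2\lambda d}\eta^{N+K}|\gamma|^2,\qquad P-Y\le\eta^{N+K}\delta|\gamma|^2,\qquad 1-F\le4\delta' .
\end{equation}

A detector that sees modes $A_\mu$ with total photon number $\hat\nu$ has the click operator
\[
1-(1-\eta)^{\hat\nu}=\eta\sum_\mu A_\mu^\dagger f(\hat\nu)A_\mu,\qquad
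f(\nu)=\frac{1-(1-\eta)^{\nu+1}}{\eta(\nu+1)} .
\]
Here $0<f\le1$ and $f(0)=1$. Let $U$ be the isometry describing the splitter and the displacements, and put $|\Phi\rangle=\sum_x|x\rangle\otimes U|\phi_x\rangle$. If $\mathcal F$ is the product of $f(\hat\nu)$ over all $N+K$ detectors, then exactly
\[
P=\eta^{N+K}\|\mathcal F^{1/2}\Phi\|^2 .
\]
Let $Q=|\chi\rangle\langle\chi|\otimes\Pi_0$, where $\Pi_0$ projects the output ports onto vacuum. It commutes with $\mathcal F$. The events with exactly one photon per output before loss contribute $Y_1=\eta^{N+K}\|\mathcal F^{1/2}Q\Phi\|^2$ to the yield, so $Y\ge Y_1$.

The ideal part of $\Phi$ is $\gamma|\chi\rangle\otimes U|0\rangle$. It has coherent states in the displaced heralds and vacuum elsewhere, so $Q$ leaves it unchanged. Consequently
\[
P-Y_1=\eta^{N+K}\|\mathcal F^{1/2}(1-Q)\Phi\|^2\le\eta^{N+K}\delta|\gamma|^2 .
\]
Using $(1-e^{-v})/v\ge e^{-v/2}$ and Eq.~(\ref{energy}), we also have
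\[
\langle0|U^\dagger\mathcal FU|0\rangle=\prod_i\frac{1-e^{-\eta|\alpha_i|^2}}{\eta|\alpha_i|^2}\ge e^{-2\lambda d}.
\]
The triangle inequality gives $Y_1\ge\eta^{N+K}|\gamma|^2(e^{-\lambda d}-\sqrt\delta)^2$, and Eq.~(\ref{lemma}) follows.

\noindent{\bf GHZ fidelity.}
Take $J=0$ and the monic polynomial of Eq.~(\ref{filter}). Write $w(j)=|q(j)/q(n)|$. All factors except $\prod_i(j-n-i)$ have the same total modulus at $0$ and at $n$, so $w(0)=\binom{n+m}{m}\ge1$. We first show that
\begin{equation}\label{w}
w(j)\le2\Lambda^{4\max(j-n,0)-m}\qquad\text{for integers } j\ge1,\ j\ne n .
\end{equation}
Put $\sigma=\sqrt{m(n-m)}$ and $\cosh\theta=n/(n-2m)$. Then $\sinh\theta=2\sigma/(n-2m)$ and $\theta\ge2\tanh(\theta/2)=2m/\sigma$. Equation~(\ref{par}) gives $e^{\ell\theta}\ge\Lambda^{3m}$ and $\ell/\sigma\le2\ln\Lambda$. Apart from the exact zeros, there are two ranges of $j$.

For $m<j<n-m$, the Chebyshev factor contributes at most $1/\cosh\ell\theta\le2\Lambda^{-3m}$ to $w$. The three products contribute at most $1$, $\binom nm$ and $\binom{n+m}m$. Each binomial is at most $\Lambda^m$, so $w(j)\le2\Lambda^{-m}$.

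For $j=n+k$ with $k>m$, concavity of $\operatorname{arccosh}$ shows that the Chebyshev argument is at most $\cosh(\theta+k/\sigma)$. That factor thus contributes at most $e^{\ell k/\sigma}\le\Lambda^{2k}$. The three products contribute at most
\[
\Big(1+\frac{k}{n-m}\Big)^m\le2^k,\qquad\binom{k+m}m\le4^k,\qquad\binom{k-1}m\le2^k .
\]
Hence $w(j)\le\Lambda^{3k}\le\Lambda^{4k-m}$, which proves Eq.~(\ref{w}).

In Eq.~(\ref{phi}), the terms $(n,0)$ and $(0,n)$ give the GHZ state with
\begin{equation}\label{gamma}
|\gamma|^2=2(1-\lambda^2)\beta_n\lambda^N\frac{N!}{L^N}\Big(\frac{2\lambda}L\Big)^{4d}q(0)^2q(n)^2 .
\end{equation}
Terms with $j+j'<n$ are annihilated. Every other term, with $j+j'=n+t$, satisfies
\[
R_{jj'}:=\frac{w(j)w(j')}{w(0)}\le2\Lambda^{4t-m}.
\]
If one index is zero, this is Eq.~(\ref{w}). If $j=j'=n$, it holds because $R\le1$ and $t=n$. Otherwise, apply Eq.~(\ref{w}) to an index $j\ne n$, and use $w(j')\le\Lambda^{4\max(j'-n,0)}$ for the other.

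The sum over $x$ of $(a^kb^{N-k})^\dagger a^kb^{N-k}$ equals $N!\binom pN$ on the $p$-photon subspace. We also have $\sum_{j+j'=n+t}\beta_j\beta_{j'}=1$ and $\beta_n\ge1/(2\sqrt n)$. Summing over the unwanted terms,
\begin{align*}
\delta&=\frac1{2\beta_n}\sum R_{jj'}^2\,\beta_j\beta_{j'}\lambda^{2t}\binom{N+2t}N
\le4\sqrt n\,\Lambda^{-2m}\sum_{t\ge0}\binom{N+2t}N\Lambda^{-2t}\\
&\le4\sqrt n\,\Lambda^{-2m}(1-1/\Lambda)^{-N-1}\le4\sqrt n\,(e/\Lambda^2)^m .
\end{align*}
The last step uses $(N+1)/(\Lambda-1)\le m$.

The quantity $\sqrt{m/n}\,\ln\Lambda$ increases with $m/n$ on $(0,1/5]$ and stays below $1.25$. Hence $d\le3n$, $L\le4N$ and $2\lambda d<10^{-4}m$. Since $n\le(n/m)^m\le(\Lambda/e)^m$,
\begin{equation}\label{dp}
\delta'\le4\big(3/\sqrt{e\Lambda}\big)^m\Lambda^{-m}\le2\Lambda^{-m}.
\end{equation}
Equation~(\ref{lemma}) now gives the fidelity in Result 1.

\noindent{\bf GHZ yield.}
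The monic Chebyshev factor equals $2[(n-2m)/4]^\ell\cosh\ell\theta$ at $j=n$. Using $m!\ge(m/e)^m$ and $\Lambda m/e\ge n$, we obtain
\[
|q(0)|\ge|q(n)|\ge\Big(\frac{n-2m}4\Big)^\ell\Lambda^{3m}(n-m)^m\Big(\frac me\Big)^{2m}\ge\Big(\frac n7\Big)^d .
\]
Insert this, $L\le4N$ and $N!\ge\sqrt{2\pi N}(N/e)^N$ into Eq.~(\ref{gamma}). The result is $|\gamma|^2\ge3(\lambda/4e)^N(\lambda/28)^K$. Equation~(\ref{lemma}) then gives $Y\ge(\eta\lambda/30)^{N+K}$. Finally,
\[
K\le12m+4+6\sqrt{mn}\,\ln\Lambda\le9\sqrt{mn}\,\ln\Lambda ,
\]
which completes Result 1.

\noindent{\bf Symmetric states.}
Take $J=N$ and let $q$ have the roots $\{0,1,\dots,n+m\}\setminus\{n\}$, so that $d=n+m$. The amplitude $\chi_x$ depends only on the number $k$ of letters $H$. Choose $D=\sum_kD_ka^{N-k}b^k$ with $D_k\propto\chi_x$. This is possible because every binary form factors into linear forms.

Since $a^kb^{N-k}D|N,N\rangle=N!D_k|0\rangle$, the term $(n,n)$ gives the target exactly. Landau's inequality states that the Euclidean norm of the coefficients of a polynomial is at least its Mahler measure. Here it reads $\sum_k|D_k|^2\ge\prod_i\max(|\xi_i|^2,|\zeta_i|^2)\ge2^{-N}$. Therefore
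\begin{equation}\label{gsym}
|\gamma|^2\ge(1-\lambda^2)\beta_n^2\lambda^{2N}\,\frac{N!^2}{2^NL^{2N}}\Big(\frac{2\lambda}L\Big)^{4d}q(n)^4 .
\end{equation}
Every other surviving term has $j,j'\ge n$ and $j+j'=2n+t$ with $t>m$. There are at most $t+1$ such terms for each $t$, and $\beta_j\le\beta_n$. For $k>m$,
\[
\left|\frac{q(n+k)}{q(n)}\right|=\binom{n+k}n\binom{k-1}m\le8^k .
\]
On the $p$-photon subspace, the $2N$ annihilators multiply the squared norm, summed over $x$, by at most $(2N)!\binom p{2N}$. Using $(2N)!\le4^NN!^2$ and $t>N$,
\[
\delta\le8^N\sum_{t>m}(t+1)(8\lambda)^{2t}4^{N+t}\le\sum_{t>m}(128\lambda)^{2t}\le2(128\lambda)^{2m+2}.
\]
As $2\lambda d\le3m/256$, it follows that $\delta'\le2(129\lambda)^{2m+2}<1/4$.

For the yield, use $|q(n)|=n!\,m!\ge(d/2e)^d$, $L=2N+2d\le10d/3$ and $(N/L)^{2N}\ge4^{-N}e^{-2d}$. Equation~(\ref{gsym}) becomes $|\gamma|^2\ge3(\lambda/15)^{N+K}$. Equation~(\ref{lemma}) then proves Result 2.

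\noindent{\bf Fusion of blocks.}
Uniform loss commutes with the PBSs, so we work with the heralded blocks after loss. In each block, call two ports links, and project onto the subspace in which the other $N-2$ ports are occupied. The two outer links of the chain go directly to detectors. Divide this subspace into three orthogonal parts. The part $\mathsf G$ is spanned by the GHZ state. In $\mathsf E$, some link is empty and neither link contains both an $H$ and a $V$ photon. The part $\mathsf B$ is the remainder. Denote their weights by $W_{\mathsf G}=Y$, $W_{\mathsf E}$ and $W_{\mathsf B}$.

The probability that given ports or modes are all occupied is at most the corresponding normally ordered moment. For a given link to hold both polarizations, this moment is $\eta^{N+K}\sum\|\phi_x\|^2$, summed over strings with $H$ and $V$ in two fixed places. For these strings $\chi_x=0$, so the moment is at most $\eta^{N+K}\delta|\gamma|^2$. The rest of $\mathsf B$ has weight at most $P-Y$. Equations~(\ref{lemma}) and (\ref{dp}) give $W_{\mathsf B}/W_{\mathsf G}\le12\delta'\le24\Lambda^{-m}$.

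The weight $W_{\mathsf E}$ is bounded by the moment of the heralds and the $N-2$ other ports. We measure it in units of $\eta^{N+K-2}L^2|\gamma|^2$. The terms with $j+j'\ge n$ contribute at most $1+\delta$. Those with $j+j'=n-1$ have $R_{jj'}\le2\Lambda^{-m}$ and contribute at most $\lambda^{-2}$. Thus
\[
W_{\mathsf E}/W_{\mathsf G}\le4e^{2\lambda d}L^2\eta^{-2}(2+\lambda^{-2}).
\]
For large $C$ we have $e^{-CN}\le\Lambda^{-m}Y$, and a perturbation changes each weight by no more than this. All perturbed blocks therefore satisfy $W_{\mathsf G}\ge Y/2$ and
\[
W_{\mathsf B}/W_{\mathsf G}\le\rho_{\mathsf B}=O(\Lambda^{-m}),\qquad
W_{\mathsf E}/W_{\mathsf G}\le\rho_{\mathsf E}=O(N^2\,1.01^m).
\]

Purify the blocks and expand their product into patterns in $\{\mathsf G,\mathsf E,\mathsf B\}^M$. A PBS between two $\mathsf G$ blocks is a parity test. Along a chain these tests succeed independently with probability $1/2$. After post-selection, the all-$\mathsf G$ pattern is exactly the $\mathcal N$-photon GHZ state, with squared norm $Z=2^{1-M}\prod W_{\mathsf G}$.

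Each block of another type removes at most two parity tests. A pattern with $k$ blocks $\mathsf B$ and $k'$ blocks $\mathsf E$ thus has norm at most $\sqrt Z(2\sqrt{\rho_{\mathsf B}})^k(2\sqrt{\rho_{\mathsf E}})^{k'}$. If one input of a PBS is empty, both outputs can be occupied only when the other input holds both polarizations. So a pattern survives only if each $\mathsf E$ has a $\mathsf B$ neighbour. By the triangle inequality, the unwanted patterns have total norm at most $\omega\sqrt Z$, where
\[
\omega=\left[1+2\sqrt{\rho_{\mathsf B}}\,(1+2\sqrt{\rho_{\mathsf E}})^2\right]^M-1=\left[1+O(N^23^{-m})\right]^M-1 .
\]
For $N\ge C\ln\mathcal N$ with $C$ large, $\omega\le1/\mathcal N$. The infidelity is at most $\omega^2/(1-\omega)^2\le1/\mathcal N$, and the yield is at least $(1-\omega)^2Z\ge c^{\mathcal N}$. This proves Result 3.

\noindent{\bf Limits of the standard schemes.}
For both upper bounds, let $P$ count only events with exactly one surviving photon per output. This leaves $Y$ unchanged and can only increase $F$.

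Represent ports by vertices and two-mode squeezers by edges. A Bell-pair source is a cycle with one $H$ edge and one $V$ edge. Each fusion joins two cycles into one, so the GHZ setup is a cycle of $N$ edges of alternating polarization.

An edge carries the state $\sqrt{1-z^2}\sum_kz^k|k,k\rangle$, up to phases. Put $y=(1-\eta)^2z^2$ and sum over the lost photons. The coherence between $|00\rangle$ and $|11\rangle$ has modulus $s=(1-z^2)\eta z/(1-y)^2$, and the populations are
\[
p_{00}=\frac{1-z^2}{1-y},\qquad p_{10}=p_{01}=s\sqrt y,\qquad p_{11}=\frac{s^2(1+y)}{p_{00}} .
\]
Define $\tau=p_{10}/\sqrt{p_{00}p_{11}}=\sqrt{y/(1+y)}$. Since $1-y\ge1-z^2$ and $1-y\ge\eta$, we have $s\le\sqrt2\,\tau/(1-\eta)$.

Let $P_H$ and $P_V$ be the weights of the two uniform strings, and let $\Gamma=\prod_es_e\le\sqrt{P_HP_V}$. Then $Y\le(P_H+P_V)/2+\Gamma$, so $F\ge3/4$ implies $P\le4\Gamma$.

For any two edges $e,e'$, two complementary strings change polarization exactly at these edges. Their weights multiply to $P_HP_V\tau_e^2\tau_{e'}^2$, so they add to at least $2\Gamma\tau_e\tau_{e'}$. If $\bar\tau$ is the geometric mean of the $\tau_e$, then
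\[
4\epsilon\Gamma\ge P-Y\ge2\Gamma\sum_{e<e'}\tau_e\tau_{e'}\ge N(N-1)\Gamma\bar\tau^2 .
\]
Hence $\bar\tau^2\le8\epsilon/N^2$. Together with $Y\le4\Gamma\le4[\sqrt2\,\bar\tau/(1-\eta)]^N$, this is the fusion bound in Eq.~(\ref{old}).

The case $N=2$ shows that a Bell pair of infidelity $\epsilon_i$ has yield at most $16\epsilon_i/(1-\eta)^2$. For $n$ independent pairs, $\sum\epsilon_i\le-\ln(1-\epsilon)\le1.2\,\epsilon$. The arithmetic--geometric mean inequality gives the other bound in Eq.~(\ref{old}).

\noindent{\bf Limit set by loss.}
Decompose an arbitrary source by the photon numbers in the outputs before loss. These sectors contribute incoherently to the post-selected state. The sector with one photon per port contributes $P_1\le\eta^N$ to $P$.

In every other contributing sector, some port holds at least two photons. By Bose symmetry, two of them have the same joint state with the survivors in the other ports. The two corresponding GHZ projectors satisfy $\Pi_1\Pi_2\Pi_1=\Pi_1/4$, so $\|\Pi_1+\Pi_2\|=3/2$. The fidelity in such a sector is therefore at most $3/4$, which is the usual monogamy bound. It follows that $(1-\epsilon)P\le P_1+\frac34(P-P_1)$. Since $Y\le P$, this proves Eq.~(\ref{limit}).

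\begin{thebibliography}{99}
\bibitem{Zhang} M. Zhang \emph{et al.}, Generation of multiphoton entangled quantum states with a single silicon nanowire, arXiv:1803.01641 (2018).
\bibitem{Reimer} C. Reimer \emph{et al.}, Science \textbf{351}, 1176 (2016).
\bibitem{Pan} J.-W. Pan, M. Daniell, S. Gasparoni, G. Weihs and A. Zeilinger, Phys. Rev. Lett. \textbf{86}, 4435 (2001).
\bibitem{Krenn} M. Krenn, A. Hochrainer, M. Lahiri and A. Zeilinger, Phys. Rev. Lett. \textbf{118}, 080401 (2017).
\bibitem{Zhong} H.-S. Zhong \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 250505 (2018).
\bibitem{Llewellyn} D. Llewellyn \emph{et al.}, Nat. Phys. \textbf{16}, 148 (2020).
\bibitem{Chen} R. Chen \emph{et al.}, An ultralow-loss integrated photonic platform for discrete-variable quantum information processing, arXiv:2606.26910 (2026).
\bibitem{Meyer} E. Meyer-Scott \emph{et al.}, Phys. Rev. Lett. \textbf{129}, 150501 (2022).
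\bibitem{Ruiz} C. Ruiz-Gonzalez, M. Krenn and X. Gu, Automated experimental design for high-probability entanglement generation, arXiv:2605.02721 (2026).
\bibitem{Cao} Y.-L. Cao, X.-Y. Xu, W. Sukmas, C.-F. Li and G.-C. Guo, arXiv:2607.23048 (2026).
\bibitem{Randles} K. J. Randles, M. H. Mu\~noz-Arias and K. Thompson, arXiv:2610.17300 (2026).
\bibitem{Kuchar} V. Kucha\v{r} and J. Fiur\'a\v{s}ek, arXiv:2611.36011 (2026).
\bibitem{FGC} J. Fiur\'a\v{s}ek, R. Garc\'ia-Patr\'on and N. J. Cerf, Phys. Rev. A \textbf{72}, 033822 (2005); arXiv:quant-ph/0503111.
\bibitem{Feng} L.-T. Feng \emph{et al.}, Generation of a frequency-degenerate four-photon entangled state using a silicon nanowire, arXiv:1812.02368 (2018).
\bibitem{KLS} J. Kahn, N. Linial and A. Samorodnitsky, Combinatorica \textbf{16}, 465 (1996).
\bibitem{BCWZ} H. Buhrman, R. Cleve, R. de Wolf and C. Zalka, in \emph{Proc. 40th IEEE FOCS}, p.~358 (1999).
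\bibitem{Kok} P. Kok, H. Lee and J. P. Dowling, Phys. Rev. A \textbf{65}, 052104 (2002).
\bibitem{Wieczorek} W. Wieczorek, N. Kiesel, C. Schmid and H. Weinfurter, Phys. Rev. A \textbf{79}, 022311 (2009).
\end{thebibliography}

\end{document}
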